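# Spectral concentration for damped waves from a trace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gong's theorem that the eigenvalues of damped waves on an Anosov manifold concentrate logarithmically near the average damping. The proof covers the general semiclassical statement, gives the same exponent, and removes a factor $w^{-2}$ from the bound. We count eigenvalues with the Golden–Thompson inequality, without resolvent estimates or determinants. The dynamical estimate is derived from the central limit theorem by a submultiplicativity argument.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $\varphi^t$ be the Hamiltonian flow of $p=\frac12|\xi|_x^2$, and assume that it is Anosov on $S^*M=\{p=\frac12\}$. Let $\mu$ be the Liouville probability measure on $S^*M$. For a smooth real function $q$, put

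$$
\bar q=\int q\,d\mu,\qquad I_t=\int_0^t(q-\bar q)\circ\varphi^s\,ds,\qquad \sigma_q^2=\lim_{t\to\infty}\frac1t\int I_t^2\,d\mu,
$$

$$
\Lambda_0=\lim_{t\to\infty}\frac1t\log\sup_{S^*M}\|d\varphi^t\|,\qquad c(q,M)=\frac1{2\Lambda_0\sigma_q^2}\in(0,\infty].
$$

Let $P\in\Psi^2(M)$ be a self-adjoint semiclassical pseudodifferential operator with principal symbol $p$. Let $Q(z)\in\Psi^1(M)$ be a bounded holomorphic family on a disc centred at $\frac12$, and suppose that $Q(\frac12)$ has real principal symbol $q$.

Call $z$ an *eigenvalue* if $P+ihQ(z)-z$ has a nonzero kernel. Fix $C_0>0$, and let $N_h(w)$ be the number of eigenvalues, counted with algebraic multiplicity, such that

$$
|\operatorname{Re}z-\tfrac12|\le C_0h,\qquad |h^{-1}\operatorname{Im}z-\bar q|\ge w .
$$

**Theorem 1.** *For every $0<c<c(q,M)$ there are $C,h_0,w_0>0$ such that*

$$
N_h(w)\le C\,h^{1-d}\,e^{-cw^2|\log h|}\qquad(0<h\le h_0,\ \ 0\le w\le w_0).
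$$

**Corollary 2.** *Let $a\in C^\infty(M,\mathbb R)$ have mean $\bar a$. Let $\tau_n$ be the eigenvalues, with multiplicity, of the damped wave operator $\begin{pmatrix}0&I\\-\Delta&-2ia\end{pmatrix}$. For every $0<c<c(a,M)$ there are $C,w_0>0$ such that*

$$
\#\{n:\ 0\le\operatorname{Re}\tau_n\le\lambda,\ |\operatorname{Im}\tau_n+\bar a|\ge w\}\le C\lambda^{d-cw^2}\qquad(\lambda\ge1,\ \ 0\le w\le w_0).
$$

*In particular, for $w=(\log\lambda)^{-(1-\alpha)/2}$ with $0<\alpha<1$, the count is $O(\lambda^de^{-c(\log\lambda)^\alpha})$.*

### Previous results

For fixed $w>0$, Sjöstrand [Sj] proved that $N_h(w)=o(h^{1-d})$ when the flow is ergodic. Anantharaman [A] gained a power of $h$ in negative curvature. Schenck [Sc] proved concentration at logarithmic widths for damped quantum maps.

For shrinking widths on manifolds, the best result we know, and the only proof, is due to Gong [G]. Theorem 1.3 of [G] states that

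$$
N_h(w)=O\big(w^{-2}h^{1-d}e^{-cw^2|\log h|}\big)
$$

for $c<c(q,M)$, provided $w\to0$ and $w^2|\log h|\to\infty$. Theorem 1.1 of [G] is the last assertion of Corollary 2 with an extra factor $(\log\lambda)^{1-\alpha}$. The proof in [G] has five parts:

1. an averaging conjugation and a trace expansion, quoted from [A];
2. a trace class perturbation built from a $w$-dependent truncation of the averaged damping;
3. a resolvent estimate for the perturbed operator;
4. bounds on a Fredholm determinant, followed by Jensen's formula on $h$-dependent domains, using boundary regularity of the Riemann map;
5. a moderate deviation principle, derived from Tsujii's quasi-compactness theorem, analytic perturbation theory and the Gärtner–Ellis theorem.

### What is new

Parts 2–4 are replaced by one Hilbert space inequality, Lemma 3. Part 5 is replaced by the elementary Lemma 4. We keep the idea of part 1, which is due to Sjöstrand and Anantharaman, and prove what we need of it in Section 4. No result of [G], [A] or [Sj] is used.

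The conclusion is also stronger. Gong's bound is $o(h^{1-d})$ only when $w^2|\log h|\gtrsim\log|\log h|$. Ours is $o(h^{1-d})$ as soon as $w^2|\log h|\to\infty$.

Several of the devices below have precedents. Bounding eigenvalue sums by a trace over an invariant subspace goes back to Schur and Ky Fan; see [FLLS, BO] for Schrödinger operators, and compare the use of Weyl's inequalities in [Sc]. Linearizing a holomorphic family by a shift operator is classical [GKL]. Golden–Thompson is used for Chernoff bounds in [AW]. Passing from weak convergence to moderate deviation bounds by cutting time into blocks is familiar in probability; see [C].

### Classical inputs

We use the textbook semiclassical calculus recalled in Section 4, and the following three facts.

**(GT) Golden–Thompson inequality** (see [Ru] for this form). If $Y,Y'$ are self-adjoint, $e^Y$ is trace class and $Y'$ is bounded, then $\operatorname{Tr}e^{Y+Y'}\le\operatorname{Tr}(e^Ye^{Y'})$.

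**(LP) Local product structure of $\mu$** [An, AS]. The space $S^*M$ is covered by finitely many boxes $U_1\times U_2$ with the following properties. Each set $\{x_1\}\times U_2$ lies in a local weak stable leaf, and each set $U_1\times\{x_2\}$ lies in a local unstable leaf. On each box, $\mu$ is bounded above and below by positive multiples of a product probability measure. This is the absolute continuity of the invariant foliations, with bounded Jacobians.

**(CLT) Central limit theorem** [Ra]. The limit $\sigma_q^2$ exists, and under $\mu$ the variable $I_t/\sqrt t$ converges in law to the centred Gaussian of variance $\sigma_q^2$. When $\sigma_q=0$, the convergence is just Chebyshev's inequality.

## 2. The counting inequality

Let $F(\zeta)$ be a holomorphic family of Fredholm operators on a disc, invertible at some point. The algebraic multiplicity of an eigenvalue $\zeta_0$ is the dimension of the space of principal parts

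$$
E_{\zeta_0}=\Big\{v(\zeta)=\sum_{j=1}^{n}\frac{v_j}{(\zeta-\zeta_0)^{j}}\ :\ n\ge1,\ \ F(\zeta)v(\zeta)\text{ is holomorphic at }\zeta_0\Big\}.
$$

This is the usual definition by Jordan chains, and it agrees with the definition by determinants [GS]. It is unchanged by conjugating $F$ and by a biholomorphic change of $\zeta$. For $F(\zeta)=Y-\zeta$ it gives the dimension of the generalized eigenspace of $Y$.

**Lemma 3.** *For every $L\ge1$ there are $\varepsilon_0,C>0$ with the following property. Let $A$ be a self-adjoint operator on a Hilbert space $H$, with domain $D$ and $\operatorname{Tr}e^{-A^2}<\infty$. Let $B$ be self-adjoint with $\|B\|\le L$. Let $0<\varepsilon\le\varepsilon_0$, and let $R(\zeta):D\to H$ be holomorphic near the disc $|\zeta|\le1/\varepsilon$, with*

$$
\|R(\zeta)u\|\le\varepsilon(\|u\|+\|Au\|)\qquad(|\zeta|\le1/\varepsilon).\tag{1}
$$

*Fix a sign and $w\ge0$. Let $N$ be the number of eigenvalues of $F(\zeta)=A+iB+R(\zeta)-\zeta$, with multiplicity, such that $|\zeta|\le L$ and $\pm\operatorname{Im}\zeta\ge w$. Then*

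$$
N\le C\,e^{-\beta w}\operatorname{Tr}\big(e^{-A^2}e^{\pm\beta B}\big)\qquad(0\le\beta\le1/\varepsilon).
$$

The idea is clearest for $R=0$. Consider the span of the generalized eigenvectors being counted. The trace of $A+iB$ on this space shows that $\pm B\ge w$ on average. The trace of $(A+iB)^2$ shows that $A^2=O(1)$ on average. So $\pm\beta B-A^2\ge\beta w-O(1)$ on average over an $N$-dimensional space, and we exponentiate.

*Proof.* All constants depend only on $L$. The operator $A+iB+R(\zeta)-2iL$ is invertible by a Neumann series, and the inclusion $D\subset H$ is compact. Hence $N$ is finite, by the analytic Fredholm theorem. Assume $N\ge1$, and list the eigenvalues as $\zeta_1,\dots,\zeta_N$.

*Step 1: a matrix with these eigenvalues.* Let $E$ be the direct sum of the spaces $E_{\zeta_0}$ over the distinct eigenvalues being counted. It is an $N$-dimensional space of $D$-valued rational functions. For $v\in E$ put

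$$
v_0=\lim_{\zeta\to\infty}\zeta v(\zeta),\qquad Jv=\zeta v-v_0 .
$$

The map $J$ preserves each $E_{\zeta_0}$, and on that space $J-\zeta_0$ lowers the order of the pole. So $J:E\to E$ has eigenvalues $\zeta_1,\dots,\zeta_N$.

Regard $E$ as a subspace of $L^2(\{|\zeta|=1/\varepsilon\};H)$, with normalized arc length. Let $\Pi$ be the orthogonal projection onto the negative powers of $\zeta$. For $v\in E$ we have $\Pi v=v$. We also have $\Pi(Fv)=0$, since $Fv$ is holomorphic in the disc. Thus

$$
Jv=Av+Wv,\qquad\text{where } Wv=iBv+\Pi(Rv).\tag{2}
$$

*Step 2: the traces of $J^2$ and $J$.* Write $\mathbb E$ for the average over $v$ in an orthonormal basis of $E$. For a linear map $Y$ defined on $E$, let $\|Y\|_2=(\mathbb E\|Yv\|^2)^{1/2}$ be its normalized Hilbert–Schmidt norm.

Since $A$ is symmetric, (2) shows that $\operatorname{Im}J=(J-J^*)/2i$ is the imaginary part of the compression of $W$ to $E$. Therefore

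$$
\|J\|_2^2=\frac1N\operatorname{Re}\operatorname{Tr}J^2+2\|\operatorname{Im}J\|_2^2\le L^2+2\|W\|_2^2 .
$$

By (2) and (1),

$$
\|A\|_2\le\|J\|_2+\|W\|_2\le L+3\|W\|_2,\qquad \|W\|_2\le L+\varepsilon+\varepsilon\|A\|_2 .
$$

For $\varepsilon\le\frac16$, these inequalities give

$$
\|A\|_2+\|J\|_2\le C.\tag{3}
$$

Taking the imaginary part of the trace in (2), we then get

$$
\pm\mathbb E\langle Bv,v\rangle=\pm\frac1N\sum_j\operatorname{Im}\zeta_j+O(\varepsilon)\ge w-C\varepsilon.\tag{4}
$$

*Step 3: back to $H$.* Define $X:E\to D$ by $Xv=\varepsilon v_0$. The two terms of $v=\zeta^{-1}v_0+\zeta^{-1}Jv$ involve different powers of $\zeta$. By orthogonality, $\|AXv\|\le\|Av\|$ and

$$
\|v\|^2=\|Xv\|^2+\varepsilon^2\|Jv\|^2,\qquad \langle Bv,v\rangle=\langle BXv,Xv\rangle+\varepsilon^2\langle BJv,Jv\rangle .
$$

So $X:E\to H$ is a contraction. By (3), the number $m=\mathbb E\|Xv\|^2$ lies in $[\frac12,1]$ if $\varepsilon_0$ is small. By (3), (4) and $\beta\varepsilon\le1$,

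$$
\mathbb E\big(\pm\beta\langle BXv,Xv\rangle-\|AXv\|^2\big)\ge\beta w-C.\tag{5}
$$

*Step 4: convexity.* The operator $\pm\beta B-A^2$ has form domain $D$ and an orthonormal eigenbasis $u_k$, with eigenvalues $\nu_k$. Put

$$
m_k=\mathbb E|\langle Xv,u_k\rangle|^2=\frac{\|X^*u_k\|^2}{N}\le\frac1N .
$$

Then $\sum m_k=m$, and the left side of (5) equals $\sum m_k\nu_k$. By convexity of the exponential,

$$
e^{\beta w-2C}\le\exp\Big(\sum_k\frac{m_k}{m}\nu_k\Big)\le\sum_k\frac{m_k}{m}e^{\nu_k}\le\frac2N\operatorname{Tr}e^{\pm\beta B-A^2}.
$$

Now apply (GT). ∎

## 3. Exponential moments of the time integrals

Put $Z_t(\theta)=\int e^{\theta I_t}\,d\mu$ for $t\ge0$ and $\theta\in\mathbb R$. Since $I_t$ has mean zero, $Z_t(\theta)\ge1$.

**Lemma 4.** *For every $\sigma>\sigma_q$ there are $C,\theta_0>0$ such that*

$$
Z_T(\theta)\le Ce^{\sigma^2\theta^2T/2}\qquad(T\ge0,\ \ |\theta|\le\theta_0).
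$$

*Proof. Step 1: submultiplicativity.* There is $K\ge1$ such that

$$
Z_{s+t}(\theta)\le KZ_s(\theta)Z_t(\theta)\qquad(s,t\ge0,\ \ |\theta|\le1).\tag{6}
$$

Indeed, invariance of $\mu$ gives $Z_{s+t}(\theta)=\int e^{\theta I_s\circ\varphi^{-s}}e^{\theta I_t}\,d\mu$. Two points of a local weak stable leaf have forward orbits that converge exponentially, after a bounded time shift. So on a box of (LP), $I_t$ is within $O(1)$ of a function of $x_1$ alone, uniformly in $t$. In the same way, $I_s\circ\varphi^{-s}$ is within $O(1)$ of a function of $x_2$ alone.

By (LP), the integral of the product over a box is therefore at most a constant times the product of the two integrals. Summing over the boxes gives (6).

*Step 2: boundedness at the Gaussian scale.* Since the limit $\sigma_q^2$ exists and $|I_t|\le Ct$, there is $V$ with $\|I_t\|_{L^2}\le V\sqrt t$ for all $t$. Put $K_1=16K^3$. Choose $0<\eta\le1$ with $\eta\sup_{S^*M}|q-\bar q|\le1$ and $\eta V\sqrt{K_1}\le1$. We claim that

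$$
Z_t(\theta)\le K_1\qquad\text{whenever }|\theta|\sqrt t\le\eta .
$$

For $t\le1$ this holds because $|\theta I_t|\le1$. Let $t>1$, so that $|\theta|\le1$, and suppose that the claim holds at time $t/4$. Then $Z_{t/4}(2\theta)\le K_1$. The inequality $e^x\le1+xe^x$ and Cauchy–Schwarz give

$$
Z_{t/4}(\theta)\le1+|\theta|\,\|I_{t/4}\|_{L^2}\,Z_{t/4}(2\theta)^{1/2}\le2 .
$$

By (6), $Z_t(\theta)\le K^3\cdot2^4=K_1$. The claim follows by induction.

Cutting $[0,t]$ into $\lceil y^2/\eta^2\rceil$ equal pieces and using (6), we obtain for each $y>0$

$$
Z_t(\theta)\le C_y\qquad\text{whenever }|\theta|\le1\text{ and }|\theta|\sqrt t\le y.\tag{7}
$$

*Step 3: the sharp constant.* Fix $y$ so large that $Ke^{\sigma_q^2y^2/2}<e^{\sigma^2y^2/2}$. By (7) with $2y$ in place of $y$, the functions $e^{\pm yI_t/\sqrt t}$ are bounded in $L^2$ as $t\to\infty$. They are thus uniformly integrable, and (CLT) gives $Z_t(\pm y/\sqrt t)\to e^{\sigma_q^2y^2/2}$.

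Hence, for all small $\theta\ne0$, the time $\ell=y^2/\theta^2$ satisfies

$$
KZ_\ell(\theta)\le e^{\sigma^2y^2/2}=e^{\sigma^2\theta^2\ell/2}.
$$

Write $T=n\ell+t$ with $n$ an integer and $0\le t<\ell$. By (6) and (7),

$$
Z_T(\theta)\le(KZ_\ell(\theta))^nZ_t(\theta)\le C_y\,e^{\sigma^2\theta^2T/2}.\qquad∎
$$

## 4. Averaging and the trace

Fix $\Lambda>\Lambda_0$ and $0<\delta<\frac12$. For small $h$, set

$$
\gamma=1-2\delta,\qquad \varepsilon=h^{\gamma/2},\qquad T=\frac{2\delta|\log h|}{\Lambda},\qquad A=\frac{P-\frac12}{h}.
$$

The domain of $A$ is $H^2(M)$.

**The averaged symbol.** By homogeneity and time reversal, there are $t_0>0$ and a thin shell $\mathcal U=\{|p-\frac12|\le\eta_0\}$ on which $\|d\varphi^{\pm t_0}\|\le e^{\Lambda t_0}$. Choose a real function $\chi\in C_c^\infty((\frac12-\eta_0,\frac12+\eta_0))$ equal to $1$ near $\frac12$, and put $q_0=\chi(p)(q-\bar q)$. Then

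$$
\|q_0\circ\varphi^t\|_{C^k}\le C_ke^{k\Lambda|t|}.\tag{8}
$$

To see this, let $M_k(n)=\sup|\nabla^k(q_0\circ\varphi^{\pm nt_0})|$. The chain rule gives $M_k(n+1)\le e^{k\Lambda t_0}M_k(n)+C_k\sum_{j<k}M_j(n)$, and (8) follows by induction on $k$.

Let $S_\delta$ be the class of symbols supported in $\mathcal U$ whose derivatives of each order $k$ are $O(h^{-\delta k})$. Define

$$
b=\frac1T\int_{-T/2}^{T/2}q_0\circ\varphi^t\,dt,\qquad g=\frac1T\int_{-T/2}^{T/2}\int_0^tq_0\circ\varphi^s\,ds\,dt .
$$

Since $e^{\Lambda T/2}=h^{-\delta}$, (8) shows that $b$ and $g/T$ belong to $S_\delta$. Moreover,

$$
\{p,g\}=b-q_0,\qquad \int_{S^*M}e^{\theta Tb}\,d\mu=Z_T(\theta).\tag{9}
$$

**The calculus.** For a symbol $r$ supported over a chart, let $\operatorname{Op}'(r)$ have kernel $(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}r(y,\xi)\,d\xi$, cut off to the chart in $x$. Extend this definition by a partition of unity on $M$. Put $\operatorname{Op}(r)=\frac12(\operatorname{Op}'(r)+\operatorname{Op}'(r)^*)$ for real $r$, and extend linearly.

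Let $\Psi_\delta$ consist of the operators $\operatorname{Op}(r)$ with $r\in S_\delta$, plus $O(h^\infty)$ smoothing operators. Its elements have smooth kernels and are uniformly bounded on $L^2$. For $r,r'\in S_\delta$ and $Y\in\Psi_\delta+\Psi^1$, the composition formula [Z, Chapters 4 and 14] shows that

$$
\operatorname{Op}(r)\operatorname{Op}(r')-\operatorname{Op}(rr'),\qquad[Y,\operatorname{Op}(r)],\qquad i[A,\operatorname{Op}(r)]-\operatorname{Op}(\{p,r\})\tag{10}
$$

all lie in $h^\gamma\Psi_\delta$. Each estimate involves only finitely many seminorms of the symbols.

Put $B=\operatorname{Op}(b)$ and $G=\operatorname{Op}(g)$. Both are self-adjoint, $\|B\|=O(1)$, $\|G\|=O(T)$, and $e^{\pm G}$ preserve $H^2(M)$.

**Lemma 5.** *Let $z=\frac12+h(\zeta+i\bar q)$. For small $h$,*

$$
h^{-1}e^G\big(P+ihQ(z)-z\big)e^{-G}=A+iB+R(\zeta)-\zeta ,
$$

*where $R$ is holomorphic near $|\zeta|\le1/\varepsilon$ and satisfies (1).*

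*Proof.* Let $Y\in\Psi_\delta+\Psi^1$ and $0\le s\le1$. By (10), the iterated commutators satisfy $\|\operatorname{ad}_G^kY\|=O((Th^\gamma)^k)$ for $k\ge1$. Also $\|e^{\pm sG}\|\le h^{-C}$. Taylor's formula in $s$, to a sufficiently large fixed order $n$, gives in operator norm

$$
e^{sG}Ye^{-sG}-Y=\sum_{k=1}^{n-1}\frac{s^k}{k!}\operatorname{ad}_G^kY+O\big(h^{-2C}(Th^\gamma)^n\big)=O(Th^\gamma).\tag{11}
$$

By (9) and (10), $[G,A]\in i\operatorname{Op}(b-q_0)+Th^\gamma\Psi_\delta$. So (11) applies to $Y=[G,A]$, and

$$
e^GAe^{-G}=A+\int_0^1e^{sG}[G,A]e^{-sG}\,ds=A+iB-i\operatorname{Op}(q_0)+O(Th^\gamma).
$$

We have $h^{-1}(P+ihQ(z)-z)=A+i(Q(z)-\bar q)-\zeta$. Applying (11) also to $Y=Q(z)$, we find

$$
R(\zeta)=i\big(Q(z)-Q(\tfrac12)\big)+i\big(Q(\tfrac12)-\bar q-\operatorname{Op}(q_0)\big)+O_{L^2\to L^2}(Th^\gamma).
$$

The first term is $O(h/\varepsilon)$ in $\Psi^1$, and $\|u\|_{H_h^1}\le C(\|u\|+\|Au\|)$ by ellipticity. The principal symbol of the second term vanishes near $S^*M$, so it is divisible by $p-\frac12$. That term therefore has the form $hY_1A+hY_2$, with $Y_1,Y_2$ uniformly bounded on $L^2$. Hence

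$$
\|R(\zeta)u\|\le C\,(h/\varepsilon+Th^\gamma)\,(\|u\|+\|Au\|).
$$

Since $h/\varepsilon+Th^\gamma=o(\varepsilon)$, this proves (1). The family $R$ is holomorphic because $Q$ is. ∎

**Lemma 6.** *There are $C,\theta_1>0$ such that, for small $h$ and $|\theta|\le\theta_1$,*

$$
\operatorname{Tr}\big(e^{-A^2}e^{\theta TB}\big)\le Ch^{1-d}Z_T(\theta).
$$

*Proof.* Take an even Schwartz function $f_0\ge0$ with $\int f_0(y)e^{-y^2}dy=1$ and with $\hat f_0$ supported in a sufficiently small fixed interval around $0$. Let $f$ be the convolution of $f_0$ with $e^{-x^2}$. Then $\hat f$ is supported in the same interval, and

$$
f(x)=e^{-x^2}\int f_0(y)e^{-y^2}\cosh(2xy)\,dy\ge e^{-x^2}.
$$

*Step 1: the short-time trace formula.* For real $r\in S_\delta$,

$$
\operatorname{Tr}\big(f(A)\operatorname{Op}(r)\big)=h^{1-d}\Big(c_f\int_{S^*M}r\,d\mu+O(h^\gamma)\Big),\tag{12}
$$

where $c_f$ is a constant and the error is controlled by finitely many seminorms of $r$. This is the classical computation of Hörmander and Duistermaat–Guillemin. We repeat it to check that it allows symbols in $S_\delta$.

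Since $f(A)$ is self-adjoint, it suffices to treat $\operatorname{Op}'(r)$ in one chart, then sum and take real parts. We use the WKB construction of the propagator for small $t$ [DS, Chapter 10; Z, Chapter 10]. Up to $O(h^\infty)$ in trace norm, it gives $e^{itA}\operatorname{Op}'(r)$ the kernel

$$
(2\pi h)^{-d}\int e^{i(\phi(t,x,\xi)-y\cdot\xi)/h}\,m(t,x,\xi;h)\,r(y,\xi)\,d\xi .
$$

Here $\partial_t\phi=p(x,\partial_x\phi)-\frac12$ and $\phi|_{t=0}=x\cdot\xi$. The amplitude $m$ is independent of $r$, is bounded with all its derivatives, and equals $1$ at $t=0$ near the support of $r$.

Write $\phi-x\cdot\xi=t\psi$, so that $\psi|_{t=0}=p-\frac12$. For small $t$ we can use $\psi$ and $\rho=(x,\xi/|\xi|_x)\in S^*M$ as coordinates in place of $(x,\xi)$. Since $f(A)=\frac1{2\pi}\int\hat f(t)e^{itA}dt$, the trace becomes

$$
(2\pi h)^{-d}\int_{S^*M}\iint e^{it\psi/h}\,k(t,\psi,\rho)\,dt\,d\psi\,d\mu(\rho).
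$$

The amplitude $k$ has compact support and satisfies the $S_\delta$ derivative bounds. Also $k(0,0,\rho)$ equals $r(\rho)$ times a constant independent of the chart. By quadratic stationary phase in $S_\delta$ [Z, Theorem 4.17], the inner double integral is $2\pi h\,(k(0,0,\rho)+O(h^\gamma))$. This proves (12).

Since $f$ is Schwartz, the functional calculus shows that $f(A)(1-\operatorname{Op}(\chi(p)))$ is $O(h^\infty)$ in trace norm. So (12) with $r=\chi(p)$ also gives the usual Weyl bound

$$
\operatorname{Tr}f(A)=O(h^{1-d}).\tag{13}
$$

*Step 2: the exponential.* Every $S_\delta$ seminorm of $e^{sb}-1$ is $O(e^{C|s|})$. Put $U_s=1+\operatorname{Op}(e^{sb}-1)$. Then $U_0=1$, and by (10),

$$
\partial_sU_s-BU_s=\operatorname{Op}\big(b(e^{sb}-1)\big)-\operatorname{Op}(b)\operatorname{Op}(e^{sb}-1)=O(h^\gamma e^{C|s|}).
$$

Duhamel's formula gives $\|e^{sB}-U_s\|\le Ch^\gamma e^{C|s|}$, with a larger $C$. Since $e^{sB}\ge0$ and $f(A)\ge e^{-A^2}$, (12) and (13) yield

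$$
\operatorname{Tr}\big(e^{-A^2}e^{sB}\big)\le\operatorname{Tr}\big(f(A)e^{sB}\big)\le Ch^{1-d}\Big(1+\int_{S^*M}e^{sb}\,d\mu+h^\gamma e^{C|s|}\Big).
$$

Take $s=\theta T$. If $\theta_1$ is small, then $h^\gamma e^{C|s|}\le1$. By (9), the integral equals $Z_T(\theta)$, which is at least $1$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Since $c<c(q,M)$, we can choose $\sigma>\sigma_q$, $\Lambda>\Lambda_0$ and $0<\delta<\frac12$ with $\delta/(\Lambda\sigma^2)\ge c$. This includes the case $\sigma_q=0$.

Suppose that $(P+ihQ(z)-z)u=0$ and $\|u\|=1$. For small $h$, ellipticity gives $\|u\|_{H^2_h}\le C$, and hence $|\operatorname{Im}z|\le h\|Q(z)u\|\le Ch$. So there is $L$, independent of $h$, such that $\|B\|\le L$ and every eigenvalue counted by $N_h(w)$ has the form

$$
z=\tfrac12+h(\zeta+i\bar q),\qquad|\zeta|\le L,\qquad|\operatorname{Im}\zeta|\ge w .
$$

Let $w\le w_0:=\sigma^2\min(\theta_0,\theta_1)$, and put $\theta=w/\sigma^2$ and $\beta=\theta T$. For small $h$ we have $\beta\le1/\varepsilon$, uniformly in $w$. By Lemma 5 we may apply Lemma 3 with each sign. Lemmas 6 and 4 then give

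$$
\begin{aligned}
N_h(w)&\le Ce^{-\theta Tw}\sum_\pm\operatorname{Tr}\big(e^{-A^2}e^{\pm\theta TB}\big)\\
&\le Ch^{1-d}e^{-\theta Tw}\sum_\pm Z_T(\pm\theta)\\
&\le Ch^{1-d}e^{-\theta Tw+\sigma^2\theta^2T/2}=Ch^{1-d}e^{-w^2T/(2\sigma^2)} .
\end{aligned}
$$

Finally, $T/(2\sigma^2)=\delta|\log h|/(\Lambda\sigma^2)\ge c|\log h|$. ∎

**Proof of Corollary 2.** Eliminating the second component shows that the $\tau_n$ are the eigenvalues of the family $-\Delta-2ia\tau-\tau^2$, with the same multiplicities. They form a discrete set. Pairing the equation with an eigenfunction shows that $\operatorname{Im}\tau_n$ is bounded.

Let $k$ be a large integer, $h=1/k$ and $z=h^2\tau^2/2$. Then

$$
\tfrac{h^2}2(-\Delta-2ia\tau-\tau^2)=P+ihQ(z)-z,\qquad P=-\tfrac{h^2}2\Delta,\quad Q(z)=-\sqrt{2z}\,a .
$$

So $q=-a$ and $c(q,M)=c(a,M)$. An eigenvalue $\tau$ with $k\le\operatorname{Re}\tau<k+1$ corresponds to $z=\frac12+h(\tau-k)+O(h^2)$. By Theorem 1 with $C_0=2$, the number of these with $|\operatorname{Im}\tau+\bar a|\ge w$ is at most

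$$
N_{1/k}\big((w-C/k)_+\big)\le C'k^{d-1-cw^2}.
$$

Here we used that $(w-C/k)_+^2\ge w^2-2Cw/k$ and that $k^{-1}\log k$ is bounded.

Decrease $w_0$ so that $cw_0^2\le d-1$. The sum over $k\le\lambda$ is then at most $C'\lambda^{d-cw^2}$. The finitely many remaining eigenvalues contribute $O(1)$. ∎

**Twisted Laplacians.** Let $M$ be a compact hyperbolic surface and $\omega$ a complex harmonic $1$-form. Put $\Delta_\omega=\Delta-2\langle\omega,d\,\cdot\rangle+\langle\omega,\omega\rangle$. Splitting into self-adjoint and skew-adjoint parts gives $-\frac{h^2}2\Delta_\omega=P+ihQ$, with $q=\langle\operatorname{Re}\omega,\xi\rangle$ and $\bar q=0$.

Write the eigenvalues of $-\Delta_\omega$ as $\frac14+\tau_n^2$ with $\operatorname{Re}\tau_n\ge0$. Again $\operatorname{Im}\tau_n$ is bounded. The preceding summation applies with $z=\frac{h^2}2(\frac14+\tau^2)$ and gives, for $0<c<c(q,M)$ and small $w$,

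$$
\#\{n:\ \operatorname{Re}\tau_n\le\lambda,\ |\operatorname{Im}\tau_n|\ge w\}\le C\lambda^{2-cw^2}.
$$

The nontrivial zeros of the twisted Selberg zeta function are the points $\frac12\pm i\tau_n$, so Theorem 1.4 of [G] follows as well.
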